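# A direct proof of the error bounds for the STIV estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gautier and Rose bounds the error of the self-tuning instrumental variables (STIV) estimator in terms of population sensitivities. It consists of a bound for every homogeneous loss, a variable selection result and a sparsity oracle inequality. The known proof first develops a parallel theory for sample sensitivities and then transfers it to the population. We give a one-page proof that omits this intermediate theory and uses only the triangle and Cauchy–Schwarz inequalities. The sample bounds become a short corollary. The constants improve slightly, and an example shows that our bound for sparse vectors is attained.

## 1. Previous work and what is new

The STIV estimator was introduced by Gautier and Tsybakov in 2011 for linear models with many, possibly endogenous, regressors. We follow the current version of that paper, by Gautier and Rose [1]. Its main theorem on the estimator is [1, Theorem 3.1]. The sample counterpart, on which its identification-robust confidence sets rest, is [1, Proposition 3.1].

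The proof in [1] has three components.

1. Proposition 3.1 places the error in a random cone and bounds it by sample sensitivities. This is done once for sparse and once for approximately sparse parameters.
2. Lemma O.1 bounds the estimated noise level by sample sensitivities, again once in each setting.
3. Lemma A.2 maps the random cones into population cones and compares the sample and population sensitivities of each loss.

The theorem follows by substituting these comparisons into the sample bounds.

I know of no other proof of the full statement. The related results treat different estimators or special cases:

- Sensitivity bounds for variants of STIV appear in [2, 3].
- Belloni, Hansen and Newey [4, Theorem 2] treat a variant under exact sparsity, with a particular tuning constant. They also use sample sensitivities, which they bound separately.
- Belloni et al. [5] work with population moments, but their estimator does not estimate the noise level.

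**What is new.** We prove all of [1, Theorem 3.1] without sample cones, sample sensitivities, a lemma on the noise level or a comparison lemma. We keep the error $e$ in the estimated noise level as a single unknown and write three inequalities for it. One bounds the population moments of the coefficient error in terms of $e$. The other two bound $e$ from below and from above. Eliminating $e$ gives both the cone condition and the error bound.

The proof yields slightly more than the original statement. It removes a factor $\sqrt{(1+\tau)/(1-\tau)}$ from the estimation terms, and it covers every loss in the approximately sparse case. Section 4 derives [1, Proposition 3.1] by taking the population to be the sample, which reverses the original order of deduction.

**Credit.** The elementary tools are known. Sample versions of our three inequalities, and the device of solving a self-bounding inequality, occur in [1]. Splitting the $\ell^1$ penalty is standard [7, 8]. Bounding the residual norm from below is as in the square-root Lasso [9]. Applying an entrywise matrix perturbation bound to the error vector itself is familiar from [5, 6, 10]. The contribution here is the shorter route to the full theorem. No result from these papers is used in the proofs.

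## 2. The theorem

### The estimator

The data are $Y\in\mathbb R^n$, regressors $X_1,\dots,X_d\in\mathbb R^n\setminus\{0\}$ and instruments $Z_1,\dots,Z_L\in\mathbb R^n\setminus\{0\}$. Write
$$
\langle x,y\rangle=\frac1n\sum_{i=1}^n x_iy_i,\qquad \|x\|=\langle x,x\rangle^{1/2},\qquad Xb=\sum_{k=1}^d b_kX_k .
$$
The $\ell^q$ norm is $|\cdot|_q$, and $v_S$ is the vector $v$ with its coordinates outside $S$ set to zero.

Let $Q\subseteq[d]$ be the set of penalized coordinates. Let $I\subseteq[d]$ index the regressors that are also instruments. Let $\mathcal B\subseteq\mathbb R^d$ be arbitrary and let $c,\hat r>0$. A *STIV estimator* $(\hat\beta,\hat\sigma)$ is any minimizer of
$$
\sum_{k\in Q}\|X_k\|\,|b_k|+ct
$$
over the pairs $(b,t)$ that satisfy
$$
b\in\mathcal B,\qquad \|Y-Xb\|\le t,\qquad |\langle Z_l,Y-Xb\rangle|\le \hat r\,\|Z_l\|\,t\quad\text{for all } l. \tag{1}
$$

This program is equivariant under changes of units of the regressors and instruments. We therefore choose units in which each of them has population second moment one. The normalizing matrices $D_X,D_Z$ of [1] are then identities.

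### Hypotheses

Fix $\beta\in\mathcal B$ and put $U=Y-X\beta$ and $\Delta=\hat\beta-\beta$. Let $\Psi$ be an $L\times d$ matrix, and let $\sigma\ge0$, $r\ge\hat r$ and $0\le\tau<1$. We assume that, for all $k$ and $l$,
$$
|\langle Z_l,U\rangle|\le\hat r\,\|Z_l\|\,\|U\| \tag{H1}
$$
and
$$
\begin{gathered}
1-\tau\le\|X_k\|^2\le1+\tau,\qquad \|Z_l\|^2\le1+\tau,\\
\|U\|^2\le(1+\tau)\sigma^2,\qquad |\langle Z_l,X_k\rangle-\Psi_{lk}|\le\tau .
\end{gathered}\tag{H2}
$$

In the statistical model, $\Psi$ is the population cross-moment matrix of the instruments and regressors, and $\sigma^2$ is the second moment of the structural error. Also $r=r_n$ and $\tau=\tau_n$.

Theorem 3.1 of [1] asserts inequalities on an event called $\mathcal G\cap\mathcal G_{A1}$. Condition (H1) is the definition of $\mathcal G$. Condition (H2) and $\hat r\le r$ are contained in the definition of $\mathcal G_{A1}$. The distributional assumptions of [1] serve only to bound the probability of this event, which is not part of the theorem. We do not need them.

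### Sensitivities

A *loss* is a function $\ell:\mathbb R^d\to[0,\infty)$ with $\ell(av)=a\ell(v)$ for all $a\ge0$. An example is $\ell_k(v)=|v_k|$. A *cone* is a set closed under multiplication by positive numbers. The sensitivity of $\ell$ on a cone $C$ is
$$
\kappa_C(\ell)=\inf\{|\Psi v|_\infty:\ v\in C,\ \ell(v)=1\},\qquad \inf\emptyset=\infty .
$$
By homogeneity, if $\kappa_C(\ell)>0$ then
$$
\ell(v)\le|\Psi v|_\infty/\kappa_C(\ell)\qquad\text{for all } v\in C. \tag{2}
$$

Given $S\subseteq[d]$, split $|v|_1$ into an active part, a tail and an unpenalized part:
$$
A(v)=|v_{Q\cap S}|_1,\qquad T(v)=|v_{Q\setminus S}|_1,\qquad N(v)=|v_{Q^c}|_1 .
$$
Put $\theta=\sqrt{(1-\tau)/(1+\tau)}$ and $\rho=(1+\tau)r$. Following [1], define two losses and two cones:
$$
g(v)=\min(r,1)\,|v_I|_1+|v_{I^c}|_1,\qquad h=\min\Big\{A+T,\ \tfrac12(3A+cg+N)\Big\},
$$
$$
K_S=\{\theta T\le A+cg\},\qquad \overline K_S=\{\theta T\le 2A+2cg+N\}.
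$$
Finally, let $\gamma(x)=1/\max(1-x,0)$. For losses $\ell,f$ and a cone $C$, set
$$
R(\ell,C,f)=\frac{2\rho\sigma}{\kappa_C(\ell)}\;\gamma\!\left(\frac{\tau}{\kappa_C(|\cdot|_1)}+\frac{\rho}{c\,\kappa_C(f)}\right).
$$
We read $R=\infty$ if $\kappa_C(\ell)=0$ or if the argument of $\gamma$ is at least $1$. When $\tau=0$, the first fraction in that argument is omitted.

**Theorem 1.** *Assume* (H1) *and* (H2). *The following hold for every STIV estimator and every loss $\ell$.*

**(i)** *If $S$ is the support of $\beta$, then $\ell(\Delta)\le R(\ell,K_S,A)$.*

**(ii)** *For the same $S$, if $|\beta_k|>R(\ell_k,K_S,A)$, then $\hat\beta_k$ is nonzero and has the sign of $\beta_k$.*

**(iii)** *For every $S\subseteq[d]$, either $|\Delta|_1\le6T(\beta)/\theta$ or $\ell(\Delta)\le R(\ell,\overline K_S,h)$. In particular, for $\ell(v)=|v_{S_0}|_q$ with $S_0\subseteq[d]$ and $q\in[1,\infty]$,*
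$$
|\Delta_{S_0}|_q\le\min_{S\subseteq[d]}\max\Big\{R(\ell,\overline K_S,h),\ \frac6\theta\,|\beta_{Q\setminus S}|_1\Big\}.
$$

**This contains [1, Theorem 3.1].** In the notation of [1], $Q=S_Q$, $I=S_I$, $\theta=1_n$ and
$$
R(\ell,K_S,A)=\frac{2r_n\sigma_{U(\beta)}}{\kappa_{\ell,S}}\,\Gamma_\kappa(S).
$$
The three parts of that theorem are (i), the support inclusion implied by (ii), and the display in (iii), each with the larger quantity $R/\theta$ in place of $R$. Inside $h$, the paper [1] uses $r$ instead of $\min(r,1)$. This can only increase $h$, and hence the bound.

## 3. Proof of Theorem 1

Put
$$
s=\sqrt{1+\tau},\qquad \hat U=Y-X\hat\beta,\qquad e=\frac{\hat\sigma-\|U\|}{s}.
$$
Then $U-\hat U=X\Delta$. When $A,T,N,g$ appear without an argument in an inequality, they are evaluated at $\Delta$.

**Step 1: three inequalities.** We claim that
$$
|\Psi\Delta|_\infty\le\tau|\Delta|_1+\rho\,(2\sigma+e), \tag{3}
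$$
$$
e\ge\big(\|\hat U\|-\|U\|\big)/s\ge-g, \tag{4}
$$
$$
ce\le A-\theta T+2T(\beta)\qquad\text{for every } S\subseteq[d]. \tag{5}
$$

By (H2), (H1) and the last constraint in (1),
$$
|(\Psi\Delta)_l|\le\tau|\Delta|_1+|\langle Z_l,U-\hat U\rangle|\le\tau|\Delta|_1+rs\,(\|U\|+\hat\sigma).
$$
Since $\|U\|+\hat\sigma=2\|U\|+se\le s(2\sigma+e)$, this gives (3).

The first inequality in (4) is the constraint $\|\hat U\|\le\hat\sigma$. For the second, Cauchy–Schwarz gives $|\langle X_k,U\rangle|\le s\|U\|$ for all $k$, and (H1) gives $|\langle X_k,U\rangle|\le rs\|U\|$ for $k\in I$. Hence, by Cauchy–Schwarz again,
$$
\|U\|\big(\|U\|-\|\hat U\|\big)\le\langle U-\hat U,U\rangle=\sum_k\Delta_k\langle X_k,U\rangle\le s\,\|U\|\,g .
$$
Divide by $s\|U\|$. If $U=0$, the claim is trivial.

By (H1), the pair $(\beta,\|U\|)$ satisfies (1). Optimality of $(\hat\beta,\hat\sigma)$ therefore gives
$$
ce\le\sum_{k\in Q}\frac{\|X_k\|}{s}\big(|\beta_k|-|\hat\beta_k|\big).
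$$
Bound the bracket by $|\Delta_k|$ for $k\in S$, and by $2|\beta_k|-|\Delta_k|$ for $k\notin S$. The weights $\|X_k\|/s$ lie in $[\theta,1]$, so (5) follows.

**Step 2: eliminating $e$.** For any cone $C$ and any loss $f$,
$$
\Delta\in C\ \text{ and }\ ce\le f(\Delta)\qquad\Longrightarrow\qquad \ell(\Delta)\le R(\ell,C,f). \tag{6}
$$
Indeed, we may assume $R<\infty$. By (3) and (2), the number $m=|\Psi\Delta|_\infty$ satisfies
$$
m\le2\rho\sigma+\left(\frac{\tau}{\kappa_C(|\cdot|_1)}+\frac{\rho}{c\,\kappa_C(f)}\right)m .
$$
The bracket is less than $1$. Solve for $m$ and apply (2) to $\ell$.

**Step 3: the three assertions.** If $S$ is the support of $\beta$, then $T(\beta)=0$, so (4) and (5) give
$$
-cg\le ce\le A-\theta T .
$$
Thus $\Delta\in K_S$ and $ce\le A$, and (6) gives (i). Part (ii) follows from (i) with $\ell=\ell_k$, since then $|\Delta_k|<|\beta_k|$.

For (iii), suppose that $|\Delta|_1>6T(\beta)/\theta$. Then $2T(\beta)\le\frac13(A+\theta T+N)$, so (4) and (5) give
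$$
-cg\le ce\le\tfrac13(4A+N-2\theta T).
$$
Comparing the outer terms shows that $\theta T\le2A+\frac32cg+\frac12N$, so $\Delta\in\overline K_S$. The right-hand term is at most $\frac12(3A+cg+N)$. Also, (5) applied to the set $Q$ says that $ce\le|\Delta_Q|_1$. Hence $ce\le h(\Delta)$, and (6) gives $\ell(\Delta)\le R(\ell,\overline K_S,h)$. The display in (iii) follows because $|\Delta_{S_0}|_q\le|\Delta|_1$. ∎

## 4. The sample bounds are the case $\tau=0$

Nothing above requires $\Psi$ and $\sigma$ to be population quantities. Choose instead units with $\|X_k\|=\|Z_l\|=1$, and take
$$
\Psi_{lk}=\langle Z_l,X_k\rangle,\qquad \sigma=\|U\|,\qquad r=\hat r,\qquad \tau=0 .
$$
Then (H2) holds automatically, $\theta=1$, and the $\kappa_C$ are sample sensitivities. Define
$$
\bar\sigma=\frac{\hat\sigma+\|\hat U\|}{2},\qquad R'(\ell,C)=\frac{2\hat r\bar\sigma}{\kappa_C(\ell)}\,\gamma\!\left(\frac{\hat r}{\kappa_C(g)}\right),
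$$
with the same convention about infinite values.

**Corollary 2.** *With these choices and under* (H1) *alone, parts* (i) *and* (iii) *of Theorem 1 hold with $R(\ell,C,f)$ replaced by $\min\{R(\ell,C,f),R'(\ell,C)\}$. In* (i), *the cone $K_S$ may be restricted to vectors supported on $S\cup\operatorname{supp}\hat\beta$.*

*Proof.* By (4),
$$
2\sigma+e=2\bar\sigma+\|U\|-\|\hat U\|\le2\bar\sigma+g(\Delta).
$$
So (3) gives $|\Psi\Delta|_\infty\le\hat r\,(2\bar\sigma+g(\Delta))$. Solving as in Step 2 gives $\ell(\Delta)\le R'(\ell,C)$ for every cone $C$ containing $\Delta$. Step 3 supplies these cones. In (i), $\Delta$ is supported on $S\cup\operatorname{supp}\hat\beta$, so the restricted cone still contains it. ∎

This is all of [1, Proposition 3.1]. For the same reason, linear equality restrictions in $\mathcal B$ may be imposed on any of the cones, as in [1].

## 5. Two by-products

Neither result of this section is needed for the proofs above.

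### Approximate sparsity needs only a slightly larger cone

The constant $6$ comes from one choice of a free parameter.

**Corollary 3.** *Assume* (H1) *and* (H2). *For $S\subseteq[d]$ and $\varepsilon>0$, put*
$$
p=A-\theta T+\varepsilon|\cdot|_1,\qquad K_{S,\varepsilon}=\{p+cg\ge0\}.
$$
*Then either $|\Delta|_1\le2T(\beta)/\varepsilon$, or $\ell(\Delta)\le R(\ell,K_{S,\varepsilon},\max(p,0))$ for every loss $\ell$.*

*Proof.* If the first alternative fails, (4) and (5) give $-cg(\Delta)\le ce\le p(\Delta)$. Apply (6). ∎

For example, let $Q=[d]$, $I=\emptyset$, $L<d$, $\tau>0$ and $\theta/2\le c<\theta$. Then $\overline K_S=\mathbb R^d$ for every $S$. Since $\Psi$ has a nontrivial kernel, the oracle bound in [1] is infinite. In contrast, for $\varepsilon<\theta-c$,
$$
K_{S,\varepsilon}=\{v:\ (\theta-c-\varepsilon)|v_{S^c}|_1\le(1+c+\varepsilon)|v_S|_1\}
$$
is an ordinary cone of dominant coordinates.

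### The bound for sparse vectors is attained

**Proposition 4.** *For every $\tau\in[0,1)$ and $c\in(0,1]$, there are data satisfying* (H1) *and* (H2), *and a STIV estimator, for which* (i) *is an equality with $0<R<\infty$. The strict inequality in* (ii) *cannot be relaxed to a weak one.*

*Proof.* Take $d=1$, $L=2$, $Q=\{1\}$, $I=\emptyset$, $\mathcal B=\mathbb R$ and $\sigma=1$. Choose small $\psi>0$ and $r=\hat r>0$ with $r/c<\psi$. Let $x,y,z$ be orthonormal, let $s=\sqrt{1+\tau}$, and set
$$
X_1=sx,\qquad U=sy,\qquad Z_1=s(\psi x-ry+a_1z),\qquad Z_2=s\Big(\frac rc\,x+ry+a_2z\Big),
$$
where $a_1,a_2$ make $\|Z_1\|=\|Z_2\|=s$. Put
$$
\Psi=\big(s^2\psi+\tau,\ s^2r/c\big)^{\top},\qquad \beta=\frac{2r}{\psi-r/c},\qquad Y=X_1\beta+U .
$$
Then (H1) and (H2) hold.

At $b=\beta-\delta$, with the smallest feasible $t$, the objective divided by $s$ equals
$$
|\beta-\delta|+c\max\Big\{\sqrt{1+\delta^2},\ |\psi\delta/r-1|,\ |1+\delta/c|\Big\}.
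$$
This is at least $(\beta-\delta)+c(1+\delta/c)=\beta+c$. Equality holds at $\delta=\beta$, because
$$
\psi\beta/r-1=1+\beta/c\ge\sqrt{1+\beta^2}.
$$
So $\hat\beta=0$ is a STIV estimator, and $|\Delta|=\beta$.

For $\ell=|\cdot|$, all three sensitivities in $R(\ell,K_S,A)$ equal $\kappa=s^2\psi+\tau$. Therefore
$$
R(\ell,K_S,A)=\frac{2\rho}{\kappa-\tau-\rho/c}=\frac{2r}{\psi-r/c}=\beta .
$$
Both claims follow. ∎

## 6. Comparison with the original proof

| | Proof in [1] | Section 3 |
|---|---|---|
| Intermediate results | Proposition 3.1, Lemmas O.1 and A.2 | inequalities (3)–(6) |
| Cones | two sample and two population cones, with inclusions between them | the two in the statement |
| Sensitivities | sample and population, compared for every loss | those in the statement |
| Splittings of the penalty | four | one |
| Lower bound on the residual norm | subdifferential and Cauchy–Schwarz | Cauchy–Schwarz |

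Dropping the comparison lemma also removes a gap. In our units, the proof of [1, Lemma A.2] uses
$$
\ell\big((\|X_k\|v_k)_k\big)\le\sqrt{1+\tau}\;\ell(v)
$$
for every continuous homogeneous loss. This is true for the losses $|v_{S_0}|_q$. It fails for the contrast $\ell(v)=|v_1-v_2|$ at $v=(1,1,0,\dots,0)$ whenever $\|X_1\|\ne\|X_2\|$. The original argument can be repaired by using a data-dependent loss. In Section 3 the issue does not arise, because $\ell$ is never evaluated in two different normalizations.
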